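\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Loop insertion and the string equation for conformal loop ensemble
on Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Wu and Xu computed the area Laplace transform of the quantum $n$-hole
sphere, a surface cut out of a Liouville quantum gravity (LQG) disk by loops of
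a conformal loop ensemble (CLE), and showed that it is governed by a
hypergeometric string equation. We give a short proof of both results, for all
$n\ge3$ and $\gamma^2\in(8/3,4)$ and with the exact constants. Optional stopping
turns the generating functional of the loop lengths into the solution of one
scalar equation. Differentiating that equation in the loop weight creates the
holes. The same equation is the string equation, and Bessel's differential
equation puts it in hypergeometric form.
\end{abstract}

\tableofcontents

\section{Introduction}

Partition functions of planar random surfaces with several boundaries have a
rigid form. Up to one factor for each boundary, they see only the sum of the
boundary lengths, and each new boundary costs one derivative. In matrix models
this was found by Ambj{\o}rn, Jurkiewicz and Makeenko~\cite{AJM} and by Moore,
Seiberg and Staudacher~\cite{MSS}, who create boundaries by differentiating in
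the couplings of the model. This operation is called loop insertion. Collet and
Fusy~\cite{CF} proved a formula of the same shape for bipartite planar maps.

In the continuum, surfaces with several boundaries come from Liouville quantum
gravity (LQG) coupled with a conformal loop ensemble (CLE). Miller, Sheffield
and Werner~\cite{MSW} showed that the loops of a simple CLE cut a quantum disk
into conditionally independent quantum disks. Combined with~\cite{BBCK,CCM},
their work describes the loop lengths as jumps of a stable process. Ang, Cai,
Sun and Wu~\cite{ACSWa,ACSWb} used this to solve the cases of two and three
boundaries. Sun, Wu and Xu~\cite{SWX} then defined the quantum $n$-hole sphere
and found its area distribution for every $n$.

In this paper we reprove the main theorem of~\cite{SWX} and the accompanying
string equation by performing loop insertion directly on the stable process.
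Theorems~\ref{thm:area} and~\ref{thm:string} are theirs, and only the proofs
are new. We do not revisit their results on conformal welding and
Weil--Petersson volumes.

\subsection{The area distribution of the quantum $n$-hole sphere}

Fix $\kappa=\gamma^2\in(8/3,4)$ and $\mu>0$, and put
\[
q=\frac4{\gamma^2},\qquad \beta=q+\frac12\in\Big(\frac32,2\Big),\qquad
M=\sqrt{\frac{\mu}{\sin(\pi\gamma^2/4)}},\qquad
R_\gamma=\frac{(2\pi)^{q-1}}{(1-\gamma^2/4)\,\Gamma(1-\gamma^2/4)^{q}}.
\]
The measure $\QH_n(\bell)$, where $\bell=(\ell_1,\dots,\ell_n)$, describes a
quantum disk of boundary length $\ell_1$ from which the interiors of $n-1$
outermost $\CLE_\kappa$ loops of lengths $\ell_2,\dots,\ell_n$ have been
removed; see Definition~\ref{def:QH}. We write $A$ for quantum area and
$L_n=\ell_1+\dots+\ell_n$.

Let $g(x)$ be the expectation of $e^{-\mu A}$ for a quantum disk of boundary
length $x$. Let $\underline N'$ be the measure of excursions above the infimum
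for the spectrally positive stable process with L\'evy measure
$\Pi(dx)=\mathbf 1_{x>0}\,x^{-1-\beta}dx$. For an excursion $e$ with duration
$T(e)$ and multiset of jumps $J_e$, set
\begin{equation}\label{eq:u}
u(s)=\int\Big(e^{sT(e)}\prod_{x\in J_e}g(x)-1\Big)\,\underline N'(de),
\qquad s\le0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{SWX}}]\label{thm:area}
The function $u$ is finite and extends analytically to a neighborhood of $0$.
For every $n\ge3$, every $\ell_1>0$ and Lebesgue-almost every
$(\ell_2,\dots,\ell_n)\in(0,\infty)^{n-1}$,
\begin{equation}\label{eq:main}
\QH_n(\bell)[e^{-\mu A}]
=\frac{\cos(\pi(q-1))}{\pi R_\gamma^{\,n-2}}\,
\frac1{\sqrt{\ell_1\cdots\ell_n}}\;
\partial_s^{\,n-3}\big[u'(s)e^{L_nu(s)}\big]\Big|_{s=0}.
\end{equation}
\end{theorem}

As in~\cite{SWX}, the null set is there because $\QH_n$ is defined by
disintegration.

\subsection{The string equation}

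The derivatives in~\eqref{eq:main} are determined by an implicit equation.
Following~\cite{SWX}, let
\[
L_\mu(\gamma)=\frac{2^{1-q}\sqrt{2\pi}\,M^{\beta}}{\Gamma(q)}\,
\frac{\pi}{\cos(\pi q)}\,\frac{\gamma^4\pi^2}{8},
\qquad
u_{\rm st}(x)=-\frac{16}{\gamma^4\pi^2}\,\frac{M+u(-xL_\mu(\gamma))}{2M}.
\]
Since $L_\mu(\gamma)<0$, formula~\eqref{eq:u} defines $u_{\rm st}(x)$ for
$x\le0$. For $x>0$ it is defined by analytic continuation.

\begin{theorem}[{\cite[Theorem 1.2]{SWX}}]\label{thm:string}
We have $u_{\rm st}(0)=0$. For all $x\le0$, and for $x>0$ in the sense of
analytic continuation from $0$,
\begin{equation}\label{eq:string}
-x=\frac{u_{\rm st}(x)}2\;
{}_2F_1\Big(\frac12-q,\frac12+q;2;-\frac{\gamma^4\pi^2}{16}u_{\rm st}(x)\Big).
\end{equation}
\end{theorem}

\subsection{Loop insertion and earlier work}

The only earlier proof of Theorem~\ref{thm:area} that we know is the one
in~\cite{SWX}. It starts from the formulas for two and three boundaries and
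deletes further jumps of the stable process one at a time. Each deletion shifts
the passage times, which produces a recursively defined signed polynomial in
these times. A binary tree of cancellations and an induction reduce its
expectation to that of a monomial, which is then expanded over excursions and
resummed with Bell polynomials.

We leave the path alone and vary the weight $g$ of the jumps. The generating
functional of the jumps is $e^{aU}$, where $U$ solves a scalar equation that is
\emph{affine} in the weight (Lemma~\ref{lem:mart}). So a derivative in the
weight can be traded for a derivative in $s$, and doing this $n-1$ times gives
\eqref{eq:main}. The unperturbed equation is the string equation. We identify it
by an integration by parts, where~\cite{SWX} uses a Bessel integral formula, its
continuation to a divergent exponent, and two hypergeometric transformations.

Our inputs from LQG are Propositions~\ref{prop:disk} and~\ref{prop:loops}, which
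are also quoted as background in~\cite{SWX}. No lemma of~\cite{SWX} is used, and
neither are the formulas for two and three boundaries.

The individual tools are not new. Lemma~\ref{lem:mart} is essentially a lemma of
Holden and Lehmkuehler~\cite[Lemma 4.2]{HL}, which~\cite{SWX} applies with the
fixed weight $g$ to derive the string equation. A related tilting of the stable
process appears in~\cite{CCM}. The exchange of derivatives~\eqref{eq:insert} is
Laplace's classical proof of Lagrange's reversion theorem. It is also the
mechanism of loop insertion in~\cite{AJM,MSS} and of the genus-zero KdV flows
in~\cite{IZ}, which \cite[Appendix A]{SWX} uses for Weil--Petersson volumes.
Proposition~\ref{prop:insert} with a single marked jump is a weighted continuum
version of the random walk identity~\cite[Theorem 2]{CCM}. Our contribution is
to see that the first two tools, used together, replace the combinatorial part
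of~\cite{SWX}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:area} defines $\QH_n$ and proves Theorem~\ref{thm:area}.
Section~\ref{sec:string} proves Theorem~\ref{thm:string}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and quantum disks}

For a measure $\bbM$ we write $\bbM[F]=\int F\,d\bbM$. If its mass $|\bbM|$ is
finite and positive, we write $\bbM^\#=\bbM/|\bbM|$. Suppose $\bbM$ is
$\sigma$-finite and $X$ is an $\R^k$-valued variable whose law is absolutely
continuous. The disintegration of $\bbM$ over $X$ is the almost everywhere
unique family $(\bbM_x)$ with $\bbM[F\,\mathbf 1_{X\in B}]=\int_B\bbM_x[F]\,dx$
for all $F\ge0$ and all Borel sets $B$; see~\cite[Section 2]{ACSWa}. Computing
$\bbM_x[F]$ thus amounts to computing a density.

Let $\QD(\ell)$ be the measure on quantum disks $(D,h)$ with boundary length
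$\ell$, normalized as in~\cite{ARS,SWX}, and let $\mu_h$ be the quantum area
measure. The measure $\QD_{1,0}(\ell)$ is the law of $(D,h,z)$ under
$\mu_h(dz)\,\QD(\ell)(dh)$. By~\cite[Theorem 3.4]{ARS}, this agrees with the
definition by Liouville fields used in~\cite{SWX}. In particular,
\begin{equation}\label{eq:mean}
m(\ell):=\QD(\ell)^\#[A]=|\QD_{1,0}(\ell)|\big/|\QD(\ell)|.
\end{equation}

\begin{proposition}[{\cite[Theorem 1.2 and Section 3]{ARS}}]\label{prop:disk}
We have $|\QD(\ell)|=R_\gamma\,\ell^{-2-q}$. Under $\QD(\ell)^\#$, the variable
$A/\ell^2$ has the inverse gamma law with shape $q$ and scale
$1/(4\sin(\pi\gamma^2/4))$. Equivalently, with $K_q$ the modified Bessel
function of the second kind,
\begin{equation}\label{eq:g}
g(x)=\QD(x)^\#[e^{-\mu A}]=\frac2{\Gamma(q)}\Big(\frac{Mx}2\Big)^{q}K_q(Mx).
\end{equation}
\end{proposition}

Since $q>1$, the mean $m(1)$ is finite. From $g(x)=\QD(1)^\#[e^{-\mu x^2A}]$ we
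get, for $x>0$,
\begin{equation}\label{eq:gbounds}
0<g(x)<1,\qquad 1-g(x)\le\mu\,m(1)\,x^2,\qquad |g'(x)|\le2\mu\,m(1)\,x.
\end{equation}

\subsection{Stable processes and CLE loops}

Let $(\zeta_t)_{t\ge0}$ be the centered L\'evy process started at $0$ with
L\'evy measure $\Pi$ and no Gaussian part. For $a>0$ let
$\tau_a=\inf\{t:\zeta_t=-a\}$, which is almost surely positive and finite. Let
$X_a$ be the multiset of jump sizes of $\zeta$ on $[0,\tau_a]$.

The excursions of $\zeta$ above its infimum before time $\tau_a$ form a Poisson
process with intensity $a\underline N'$. Their durations add up to $\tau_a$, and
their jumps make up $X_a$; see~\cite[Chapters VII and VIII]{Ber}. By the
exponential formula for Poisson processes, \eqref{eq:u} says that
\begin{equation}\label{eq:exc}
\E\Big[e^{s\tau_a}\prod_{x\in X_a}g(x)\Big]=e^{au(s)},\qquad s\le0,\ a>0.
\end{equation}
This is our only use of excursion theory.

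Now sample $(D,h)$ from $\QD(a)^\#$ and draw an independent $\CLE_\kappa$ in
$D$. Its outermost loops are disjoint Jordan curves~\cite{SW}. Denote their
quantum lengths by $y_1\ge y_2\ge\cdots$ and the domains they enclose by
$D_1,D_2,\dots$. Any fixed point of $D$ almost surely lies in some $D_i$. By
independence and Fubini's theorem,
\begin{equation}\label{eq:carpet}
\mu_h\Big(D\setminus\bigcup_iD_i\Big)=0\quad\text{almost surely.}
\end{equation}

\begin{proposition}[{\cite{MSW,BBCK,CCM}}]\label{prop:loops}
The multiset $\{y_i\}$ has the law of $X_a$ weighted by
$\tau_a^{-1}/\E[\tau_a^{-1}]$. Given $(y_i)$, the quantum surfaces $(D_i,h)$ are
independent with laws $\QD(y_i)^\#$.
\end{proposition}

This formulation can be found in~\cite[Section 4]{ACSWa}
and~\cite[Section 2.5]{ACSWb}.

\section{Area of quantum $n$-hole surfaces}\label{sec:area}

We recall the definition of $\QH_n$ and state the loop insertion formula in
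Section~\ref{subsec:def}. We prove the formula in Section~\ref{subsec:insert}
and deduce Theorem~\ref{thm:area} in Section~\ref{subsec:proof}.

\subsection{Definition and the loop insertion formula}\label{subsec:def}

\begin{definition}[\cite{SWX}]\label{def:QH}
Let $n\ge2$ and $\ell_1>0$. Sample $(D,h,z)$ from $\QD_{1,0}(\ell_1)$, together
with an independent $\CLE_\kappa$. Let $\eta_2$ be the outermost loop around
$z$. Choose $(\eta_3,\dots,\eta_n)$ from the counting measure on ordered tuples
of distinct outermost loops other than $\eta_2$, and call the resulting measure
$\bbM$. Let $H$ be the domain left after removing $\eta_2,\dots,\eta_n$ and
their interiors from $D$. Disintegrating $\bbM$ over the quantum lengths
$(\ell_2,\dots,\ell_n)$ of these loops gives a law $\wt\QH_n(\bell)$ for the
quantum surface $(H,h)$. Set
\begin{equation}\label{eq:norm}
\QH_n(\bell)=\frac{\wt\QH_n(\bell)}
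{\ell_2\,|\QD_{1,0}(\ell_2)|\,\prod_{j=3}^n\ell_j\,|\QD(\ell_j)|}.
\end{equation}
\end{definition}

The absolute continuity needed for the disintegration will come out of the
proof. In view of Proposition~\ref{prop:loops}, we need to mark $k=n-1$ jumps of
$\zeta$ and weight the others by $g$. Enumerate $X_a$ as $(x_i)$, and for a
Borel set $B\subset(0,\infty)^k$ put
\[
\Sigma_a(B)=\sum_{i_1,\dots,i_k\text{ distinct}}
\mathbf 1_B(x_{i_1},\dots,x_{i_k})\prod_{i\notin\{i_1,\dots,i_k\}}g(x_i).
\]

\begin{proposition}[Loop insertion]\label{prop:insert}
The function $u$ is finite and extends analytically to a neighborhood of
$(-\infty,0]$. For $a>0$, $k\ge1$ and Borel $B\subset(0,\infty)^k$, writing
$L=a+y_1+\dots+y_k$,
\begin{equation}\label{eq:palm}
\E\big[\tau_a^{-1}\,\Sigma_a(B)\big]
=\int_B\frac aL\;\partial_s^{\,k-1}e^{Lu(s)}\Big|_{s=0}\;
\Pi(dy_1)\cdots\Pi(dy_k).
\end{equation}
\end{proposition}

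\subsection{Proof of the loop insertion formula}\label{subsec:insert}

A \emph{weight} is a Borel function $\phi:(0,\infty)\to(0,1]$ with
$1-\phi(x)=O(x^2)$ as $x\downarrow0$. By~\eqref{eq:gbounds}, $g$ is a weight.
For $v\le0$ define
\begin{equation}\label{eq:S}
S_\phi(v)=\int\big(1+vx-e^{vx}\phi(x)\big)\,\Pi(dx)
=-\Gamma(-\beta)(-v)^\beta+\int e^{vx}\big(1-\phi(x)\big)\,\Pi(dx).
\end{equation}
The integrals converge because $1<\beta<2$. The second equality is the formula
$\int(e^{vx}-1-vx)\,\Pi(dx)=\Gamma(-\beta)(-v)^\beta$, in which
$\Gamma(-\beta)>0$. We abbreviate $S=S_g$.

\begin{lemma}\label{lem:mart}
Let $\phi$ be a weight, let $v\le0$, and suppose that $s:=S_\phi(v)\le0$. Then
\[
\E\Big[e^{s\tau_a}\prod_{x\in X_a}\phi(x)\Big]=e^{av}\qquad\text{for all }a>0.
\]
\end{lemma}

\begin{proof}
Let $N_t=e^{v\zeta_t+st}\prod\phi(x)$, where the product runs over the jumps $x$
of $\zeta$ on $[0,t]$. Since $\zeta$ is the compensated sum of Poisson jumps with
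intensity $dt\,\Pi(dx)$, the exponential formula gives
$\E[N_t]=e^{st-tS_\phi(v)}=1$. (Apply it to the compensated jumps larger than
$\varepsilon$ and let $\varepsilon\downarrow0$. The approximations have second
moment at most $e^{t\Gamma(-\beta)(-2v)^\beta}$, so their means converge.) By
independence and stationarity of increments, $N$ is a martingale.

There are no negative jumps, so $\zeta\ge-a$ on $[0,\tau_a]$, and hence
$0\le N\le e^{-av}$ there. Optional stopping gives $\E[N_{\tau_a}]=1$. This is
the claim, because $\zeta_{\tau_a}=-a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
\emph{Step 1: $u$ is the inverse of $S$.} By~\eqref{eq:S}, $S$ is concave on
$(-\infty,0]$ and analytic on $(-\infty,0)$, with $S(0-)=S(0)>0$ and
$S(-\infty)=-\infty$. So for each $s\le0$ the equation $S(v)=s$ has a root
$v<0$. Lemma~\ref{lem:mart} and~\eqref{eq:exc} show that any such root equals
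$u(s)$, and concavity gives $S'(v)\ge(S(0)-s)/|v|>0$. Thus
\begin{equation}\label{eq:inverse}
u(s)\text{ is the unique }v<0\text{ with }S(v)=s,
\qquad\text{and}\qquad S'(u(s))>0\qquad(s\le0).
\end{equation}
The inverse function theorem now gives the analytic extension of $u$.

\smallskip
\emph{Step 2: perturbing the weight.} Both sides of~\eqref{eq:palm} are measures
in $B$ (the integrand is nonnegative, by~\eqref{eq:moments} below), and the
right side is finite on compact sets. So we may take
$B=I_1\times\dots\times I_k$ with compact intervals $I_j\subset(0,\infty)$. Put
\[
\phi_\theta=g+\sum_{j=1}^k\theta_j\mathbf 1_{I_j},\qquad
F_j(v)=\int_{I_j}e^{vy}\,\Pi(dy).
\]
As $g$ is continuous and less than $1$, the function $\phi_\theta$ is a weight
for small $\theta_1,\dots,\theta_k\ge0$, and
$S_{\phi_\theta}=S-\sum_j\theta_jF_j$. Fix $s_0<0$. By~\eqref{eq:inverse} and
the implicit function theorem, there is an analytic function $U(s,\theta)<0$
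near $(s_0,0)$ with
\begin{equation}\label{eq:U}
S(U)-\sum_{j=1}^k\theta_jF_j(U)=s,\qquad U(s,0)=u(s).
\end{equation}
For $s$ near $s_0$ and small $\theta_j\ge0$, Lemma~\ref{lem:mart} gives
\[
\E\Big[e^{s\tau_a}\prod_{x\in X_a}\phi_\theta(x)\Big]=e^{aU(s,\theta)}.
\]
Only finitely many jumps lie in $\bigcup_jI_j$. The product is therefore a
polynomial in $\theta$ with nonnegative coefficients, and the coefficient of
$\theta_1\cdots\theta_k$ is $\Sigma_a(B)$. By Tonelli's theorem we may take the
expectation term by term, which gives a convergent power series. Comparing
coefficients,
\begin{equation}\label{eq:coeff}
\E\big[e^{s\tau_a}\Sigma_a(B)\big]
=\partial_{\theta_1}\cdots\partial_{\theta_k}e^{aU}\Big|_{\theta=0}.
\end{equation}

\smallskip
\emph{Step 3: exchanging derivatives.} Differentiating~\eqref{eq:U} in
$\theta_j$ and in $s$ shows that $\partial_{\theta_j}U=F_j(U)\,\partial_sU$.
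Hence, for any smooth function $\Phi$,
\begin{equation}\label{eq:insert}
\partial_{\theta_j}\big[\Phi(U)\,\partial_sU\big]
=\partial_s\big[\Phi(U)\,\partial_{\theta_j}U\big]
=\partial_s\big[\Phi(U)F_j(U)\,\partial_sU\big].
\end{equation}
Start from $\partial_{\theta_1}e^{aU}=ae^{aU}F_1(U)\,\partial_sU$ and
apply~\eqref{eq:insert} for $j=2,\dots,k$. Then~\eqref{eq:coeff} becomes
\begin{equation}\label{eq:fixeds}
\E\big[e^{s\tau_a}\Sigma_a(B)\big]
=\partial_s^{\,k-1}\Big[a\,u'e^{au}\prod_{j=1}^kF_j(u)\Big]
=\int_B\frac aL\;\partial_s^{\,k}e^{Lu(s)}\;\Pi(dy_1)\cdots\Pi(dy_k).
\end{equation}
The last equality uses $e^{au}\prod_je^{y_ju}=e^{Lu}$ and the compactness of
$B$. Since $s_0$ was arbitrary, \eqref{eq:fixeds} holds for all $s<0$.

It remains to integrate~\eqref{eq:fixeds} over $s\in(-\infty,0)$.
By~\eqref{eq:exc}, for every integer $r\ge0$ and $s<0$,
\begin{equation}\label{eq:moments}
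\partial_s^{\,r}e^{Lu(s)}
=\E\Big[\tau_L^{\,r}\,e^{s\tau_L}\prod_{x\in X_L}g(x)\Big].
\end{equation}
This is nonnegative and tends to $0$ as $s\to-\infty$. So
$\int_{-\infty}^0\partial_s^{\,k}e^{Lu(s)}ds
=\partial_s^{\,k-1}e^{Lu(s)}|_{s=0}$, while
$\int_{-\infty}^0e^{s\tau_a}ds=\tau_a^{-1}$. Tonelli's theorem
gives~\eqref{eq:palm}.
\end{proof}

\subsection{Proof of the area formula}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
The statement about $u$ is part of Proposition~\ref{prop:insert}. Next,
Lemma~\ref{lem:mart} with $\phi\equiv1$ gives
$\E[e^{-\lambda\tau_a}]=\exp(-a(\lambda/\Gamma(-\beta))^{1/\beta})$. Integrating
over $\lambda>0$ and using the reflection formula,
\begin{equation}\label{eq:invtau}
\E[\tau_a^{-1}]=\Gamma(-\beta)\Gamma(1+\beta)\,a^{-\beta}
=\frac{\pi}{\cos(\pi(q-1))}\,a^{-\beta}.
\end{equation}

Take the setting of Proposition~\ref{prop:loops} with $a=\ell_1$, and let
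$A_i=\mu_h(D_i)$. Under $\bbM$, integrating the marked point over $D_{i_2}$
selects the loop with index $i_2$ as $\eta_2$ and contributes the factor
$A_{i_2}$. By~\eqref{eq:carpet}, the area of $H$ is the sum of the $A_i$ over
the unselected loops. Let $Y$ be the vector of quantum lengths of
$\eta_2,\dots,\eta_n$, and let $B\subset(0,\infty)^{n-1}$ be Borel. With sums
running over distinct indices $i_2,\dots,i_n$,
\begin{align*}
\bbM\big[e^{-\mu\,\mu_h(H)}\mathbf 1_{Y\in B}\big]
&=|\QD(\ell_1)|\;\E\Big[\sum\mathbf 1_B(y_{i_2},\dots,y_{i_n})\,A_{i_2}
\prod_{i\notin\{i_2,\dots,i_n\}}e^{-\mu A_i}\Big]\\
&=|\QD(\ell_1)|\;\E\Big[\sum\mathbf 1_B(y_{i_2},\dots,y_{i_n})\,m(y_{i_2})
\prod_{i\notin\{i_2,\dots,i_n\}}g(y_i)\Big]\\
&=\frac{|\QD(\ell_1)|}{\E[\tau_{\ell_1}^{-1}]}\int_Bm(\ell_2)\,
\frac{\ell_1}{L_n}\;\partial_s^{\,n-2}e^{L_nu(s)}\Big|_{s=0}\;
\prod_{j=2}^n\ell_j^{-1-\beta}\,d\ell_j.
\end{align*}
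The second line uses the conditional independence in
Proposition~\ref{prop:loops}. The third uses the law of the lengths from that
proposition and~\eqref{eq:palm} with $k=n-1$.

Since $e^{-\mu\,\mu_h(H)}>0$, this identity shows that the $\bbM$-law of $Y$ is
absolutely continuous. So the disintegration in Definition~\ref{def:QH} exists,
and the density in the last line is $\wt\QH_n(\bell)[e^{-\mu A}]$ for almost
every $(\ell_2,\dots,\ell_n)$. Dividing as in~\eqref{eq:norm} and
using~\eqref{eq:mean}, we find
\[
\QH_n(\bell)[e^{-\mu A}]
=\frac{\ell_1|\QD(\ell_1)|}{\E[\tau_{\ell_1}^{-1}]}\;
\prod_{j=2}^n\frac{\ell_j^{-1-\beta}}{\ell_j|\QD(\ell_j)|}\;\cdot\;
\frac1{L_n}\,\partial_s^{\,n-2}e^{L_nu(s)}\Big|_{s=0}.
\]
By Proposition~\ref{prop:disk}, $\ell\,|\QD(\ell)|=R_\gamma\,\ell^{-\beta-1/2}$.
Together with~\eqref{eq:invtau}, this gives
\begin{equation}\label{eq:alln}
\QH_n(\bell)[e^{-\mu A}]
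=\frac{\cos(\pi(q-1))}{\pi R_\gamma^{\,n-2}\sqrt{\ell_1\cdots\ell_n}}\;
\frac1{L_n}\,\partial_s^{\,n-2}e^{L_nu(s)}\Big|_{s=0},\qquad n\ge2.
\end{equation}
For $n\ge3$ this is~\eqref{eq:main}, because
$\partial_se^{L_nu}=L_nu'e^{L_nu}$.
\end{proof}

\section{Bessel's equation and the string equation for $u(s)$}\label{sec:string}

By~\eqref{eq:inverse}, we already have the equation $S(u(s))=s$. To compute $S$
we now use the explicit form~\eqref{eq:g} of $g$, which has not been needed so
far.

\begin{lemma}\label{lem:ode}
For $v<0$ we have $(v^2-M^2)\,S''(v)=\beta(\beta-1)\,S(v)$.
\end{lemma}

\begin{proof}
Let $f(x)=x^{1-\beta}g(x)$, so that $S''(v)=-\int_0^\infty e^{vx}f(x)\,dx$.
By~\eqref{eq:g}, $f$ is a constant multiple of $\sqrt x\,K_q(Mx)$. Since
$q^2-\frac14=\beta(\beta-1)$, Bessel's equation reads
\[
f''(x)=\big(M^2+\beta(\beta-1)x^{-2}\big)f(x).
\]
Consequently, the function
$b(x)=e^{vx}\big(vf(x)-f'(x)\big)-(\beta-1)x^{-\beta}-\beta v\,x^{1-\beta}$
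satisfies
\[
b'(x)=(v^2-M^2)\,e^{vx}f(x)
+\beta(\beta-1)\big(1+vx-e^{vx}g(x)\big)x^{-1-\beta}.
\]
By~\eqref{eq:gbounds}, as $x\downarrow0$ we have
$f(x)=x^{1-\beta}+O(x^{3-\beta})$ and
$f'(x)=(1-\beta)x^{-\beta}+O(x^{2-\beta})$. The singular terms of $b$ cancel,
leaving $b(x)=O(x^{2-\beta})\to0$. Also $b(x)\to0$ as $x\to\infty$, because
$v<0$ and $\beta>1$. Hence $\int_0^\infty b'(x)\,dx=0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
In the variable $w=(M+v)/(2M)\in(-\infty,\frac12)$, Lemma~\ref{lem:ode} becomes
$w(w-1)\,\partial_w^2S=\beta(\beta-1)S$. As $S$ is analytic at $w=0$, we can
write $S=\sum_{r\ge0}c_rw^r$ there. The equation forces $c_0=0$ and
\[
c_{r+1}=\frac{(r-\beta)(r+\beta-1)}{r(r+1)}\,c_r,\qquad r\ge1.
\]
This is the recursion of the hypergeometric series. By analytic continuation,
for all $w<\frac12$,
\begin{equation}\label{eq:Shyp}
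S(v)=c_1\,w\,F(w),\qquad F(w):={}_2F_1(1-\beta,\beta;2;w).
\end{equation}

To find $c_1$, let $w\to-\infty$. By~\eqref{eq:S},
$S(v)\sim-\Gamma(-\beta)(2M)^\beta|w|^\beta$. Euler's integral gives
\[
F(w)=\frac1{\Gamma(\beta)\Gamma(2-\beta)}
\int_0^1t^{\beta-1}(1-t)^{1-\beta}(1-wt)^{\beta-1}\,dt
\;\sim\;\frac{\Gamma(2\beta-1)}{\Gamma(\beta)\Gamma(1+\beta)}\,|w|^{\beta-1}.
\]
Compare the two, and use $\Gamma(-\beta)\Gamma(1+\beta)=-\pi/\cos(\pi q)$ and
the duplication formula
$\Gamma(\beta)/\Gamma(2\beta-1)=2^{1-2q}\sqrt\pi/\Gamma(q)$. This yields
\[
c_1=-(2M)^\beta\,\frac{\pi}{\cos(\pi q)}\,\frac{2^{1-2q}\sqrt\pi}{\Gamma(q)}
=-\frac{8}{\gamma^4\pi^2}\,L_\mu(\gamma).
\]

Since $S(-M)=c_0=0$, \eqref{eq:inverse} gives $u(0)=-M$, that is,
$u_{\rm st}(0)=0$. For $x\le0$ put $s=-xL_\mu(\gamma)\le0$ and $v=u(s)$. Then
$w=-\frac{\gamma^4\pi^2}{16}u_{\rm st}(x)$, and $S(u(s))=s$ reads
\[
-xL_\mu(\gamma)=c_1wF(w)=L_\mu(\gamma)\,\frac{u_{\rm st}(x)}2\,F(w).
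\]
This is~\eqref{eq:string}. Both sides are analytic at $x=0$, so the identity
persists under analytic continuation.
\end{proof}

\begin{remark}
Since $u(0)=-M$, the case $n=2$ of~\eqref{eq:alln} recovers the known formula
for the quantum annulus~\cite{ACSWb},
\[
\QH_2(\ell_1,\ell_2)[e^{-\mu A}]
=\frac{\cos(\pi(q-1))}{\pi}\,
\frac{e^{-M(\ell_1+\ell_2)}}{\sqrt{\ell_1\ell_2}\,(\ell_1+\ell_2)}.
\]
For $n\ge3$, Lagrange inversion of $s=c_1wF(w)$ evaluates the derivative
in~\eqref{eq:main}:
\[
\partial_s^{\,n-3}\big[u'(s)e^{L_nu(s)}\big]\Big|_{s=0}
=\frac{2M\,e^{-ML_n}}{c_1^{\,n-2}}\;
\partial_w^{\,n-3}\bigg[\frac{e^{2ML_nw}}{F(w)^{n-2}}\bigg]\bigg|_{w=0}.
\]
\end{remark}

\end{document}
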